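# GROUP INVARIANT SECTIONS FROM CROSS-SECTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Fels and Torre based their extension of Lie's method of symmetry reduction on an existence theorem, which identifies the smooth invariant sections of a bundle with the smooth sections of a reduced bundle. They deduce it from a regularity theorem for transverse group actions, proved in a separate paper. We give a direct proof of less than a page, using only elementary consequences of the rank theorem. It rests on one lemma: the map which sweeps out the orbits from a cross-section is a submersion. The same lemma yields a short proof of the regularity theorem, and it describes the invariant sections even when the kinematic bundle is not a manifold.

**Keywords.** Lie symmetry reduction, invariant sections, kinematic bundle, transverse group actions, cross-sections.

## 1. Introduction

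The first step in finding the group invariant solutions of a system of differential equations is to parameterize the invariant sections of a bundle $\pi\colon E\to M$. The classical prescription assumes that the group $G$ acts transversally, which is seldom the case in field theory or differential geometry. Anderson, Fels and Torre [3] removed this assumption by passing to the kinematic bundle, which consists of the points of $E$ fixed by the isotropy groups of the action on $M$. Their main result [3, Theorem 3.3] states that the smooth invariant sections of $E$ correspond to the smooth sections of the quotient of the kinematic bundle by $G$.

The correspondence is easy to define, and the difficulty is to show that it preserves smoothness. In [3] this is deduced from the Regularity Theorem for transverse actions [3, Theorem 7.1], which identifies a bundle carrying such an action with the pullback of its quotient. That theorem is due to Anderson and Fels [1], and the accounts in [4] and [5] also refer to [1] for the complete proof. (Our description of [1] follows its abstract and the statements quoted in [3]–[5]; its text was not consulted.)

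The objective of this note is to show that the pullback structure is not needed. A section of the reduced bundle lifts locally to a smooth map $\sigma$ into $E$. With $\tau=\pi\circ\sigma$, the corresponding invariant section $s$ satisfies
$$
s(g\cdot\tau(y))=g\cdot\sigma(y).
$$
The right side is smooth in $(g,y)$, and $(g,y)\mapsto g\cdot\tau(y)$ is a submersion. Hence $s$ is smooth. The proof involves no fiber products, adapted coordinates, infinitesimal generators or coset spaces, and no criterion for a quotient to be a manifold.

The ingredients are familiar. The kinematic bundle and the correspondence of sets are those of [3]. Our lemma is a version with parameters of the equivariant rank theorem [8, Theorem 7.25]. Spreading data from a transversal along the orbits is the idea behind the tube theorem for proper actions [6] and the moving frames of Fels and Olver [7]. For free and proper actions on vector bundles the theorem itself is classical (see, for example, Mackenzie [9]). What is offered here is the observation that this one lemma suffices, with no freeness, properness or constancy of isotropy type.

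Section 2 fixes the definitions, and section 3 contains the entire proof. In section 4 we recover the Regularity Theorem, so that the stronger form of the existence theorem noted in the appendix of [3] is covered as well. Section 5 gives two examples, and the appendix treats two technical points.

## 2. The Kinematic Reduction Diagram

Manifolds and Lie groups are smooth and second countable. They are also Hausdorff, except possibly for orbit spaces. As in [3], a bundle is a surjective submersion. We use two standard consequences of the rank theorem [8, Chapters 4 and 5].

**(A)** A submersion has a smooth local section through each point of its domain. Hence, if $F$ is a surjective submersion and $h$ is any map such that $h\circ F$ is smooth, then $h$ is smooth. The fibers of $F$ are embedded submanifolds with tangent spaces $\ker dF$. More generally, the preimage of an embedded submanifold is an embedded submanifold, which $F$ maps submersively.

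**(B)** A smooth surjection of constant rank is a submersion. Indeed, if the rank is $r$, the image is a countable union of $r$-dimensional submanifolds. Such a union has measure zero unless $r$ is the dimension of the target.

Let the Lie group $G$ act smoothly on $E$ and $M$, and let $\pi\colon E\to M$ be an equivariant bundle projection. A section $s$ over a $G$ invariant open set is ***invariant*** if $s(g\cdot x)=g\cdot s(x)$ for all $g$ and $x$. Write $G_x$ for the isotropy group of $x\in M$. The ***kinematic bundle***, denoted $\kappa_G(E)$ in [3], is the set
$$
K=\{\,p\in E \mid g\cdot p=p \ \text{ for all } g\in G_{\pi(p)}\,\}.
$$
It is $G$ invariant because $G_{g\cdot x}=gG_xg^{-1}$. With $\widetilde M=M/G$ and $\widetilde K=K/G$, the ***kinematic reduction diagram*** is the commutative diagram
$$
\begin{array}{ccccc}
\widetilde K & \xleftarrow{\ q_K\ } & K & \hookrightarrow & E\\[2pt]
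{\scriptstyle\tilde\pi}\big\downarrow & & {\scriptstyle\pi}\big\downarrow & & {\scriptstyle\pi}\big\downarrow\\[2pt]
\widetilde M & \xleftarrow{\ q_M\ } & M & = & M .
\end{array}
$$

To say that an orbit space is a smooth manifold means, as in [2] and [3], that it carries a smooth structure for which the quotient map is a submersion (see Appendix A). The action is then called ***regular***. By (A) this smooth structure is unique. A ***cross-section*** is a smooth map $\tau\colon V\to M$, with $V\subset\widetilde M$ open, such that $q_M\circ\tau=\mathrm{id}_V$.

## 3. The Existence Theorem for Invariant Sections

**Lemma 3.1.** *Let $G$ act regularly on $M$ and let $\tau\colon V\to M$ be a cross-section. Then*
$$
F_\tau\colon G\times V\to q_M^{-1}(V),\qquad F_\tau(g,y)=g\cdot\tau(y),
$$
*is a surjective submersion.*

*Proof.* Fix $y\in V$. The fiber $O=q_M^{-1}(y)$ is an embedded submanifold and is the orbit of $\tau(y)$. Thus $f(g)=g\cdot\tau(y)$ defines a smooth surjection $f\colon G\to O$, and in particular $F_\tau$ is onto. Since $f(hg)=h\cdot f(g)$, the rank of $f$ is constant, so $f$ is a submersion by (B).

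The image of $dF_\tau$ at $(g,y)$ therefore contains $T_{f(g)}O=\ker dq_M$. Since $q_M(F_\tau(g,y))=y$, this image is also mapped by $dq_M$ onto $T_y\widetilde M$. Hence it is all of $T_{f(g)}M$. ∎

**Theorem 3.2** (Existence Theorem [3, Theorem 3.3]). *Assume that $K$ is an embedded subbundle of $E$, that $\widetilde M$ and $\widetilde K$ are smooth manifolds, and that $\tilde\pi$ is a bundle. For any open set $\widetilde U\subset\widetilde M$, with $U=q_M^{-1}(\widetilde U)$, the equation*
$$
q_K\circ s=\tilde s\circ q_M \tag{3.1}
$$
*defines a bijection between the smooth invariant sections $s\colon U\to E$ and the smooth sections $\tilde s\colon\widetilde U\to\widetilde K$.*

*Proof.* **[i]** We first ignore smoothness. An orbit $G\cdot p$ in $K$ has a point over each point of $G\cdot\pi(p)$, by equivariance. It has only one, since any $g$ which fixes $\pi(p')$, with $p'\in K$, also fixes $p'$.

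Given $\tilde s$, equation (3.1) therefore has exactly one solution: $s(x)$ is the point of the orbit $\tilde s(q_M(x))$ lying over $x$. This section is invariant, because $g\cdot s(x)$ is the point of the same orbit lying over $g\cdot x$. Conversely, an invariant section $s$ takes values in $K$, since $g\cdot s(x)=s(x)$ for $g\in G_x$. Then $q_K\circ s$ is constant on orbits, so (3.1) determines a unique section $\tilde s$.

**[ii]** Let $s$ be smooth. It is smooth as a map into $K$, because $K$ is embedded. Thus $\tilde s\circ q_M=q_K\circ s$ is smooth, and $\tilde s$ is smooth by (A).

**[iii]** Let $\tilde s$ be smooth. Composing $\tilde s$ with a local section of $q_K$ gives, on a neighborhood $V$ of any point of $\widetilde U$, a smooth map $\sigma\colon V\to K$ with $q_K\circ\sigma=\tilde s|_V$. Then $\tau=\pi\circ\sigma$ is a cross-section, since $q_M\circ\tau=\tilde\pi\circ\tilde s|_V=\mathrm{id}_V$. By [i], $s(\tau(y))=\sigma(y)$, and hence
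$$
s(F_\tau(g,y))=g\cdot\sigma(y). \tag{3.2}
$$
The right side is smooth. By Lemma 3.1 and (A), $s$ is smooth on $q_M^{-1}(V)$, and these open sets cover $U$. ∎

## 4. Removing the Hypotheses on the Kinematic Bundle

Nothing in the remainder of this note is needed for Theorem 3.2. We first observe that formula (3.2) requires no smooth structure on $K$ or $\widetilde K$.

**Corollary 4.1.** *Assume only that $G$ acts regularly on $M$, and let $\tau\colon V\to M$ be a cross-section. Then $s\mapsto s\circ\tau$ is a bijection from the smooth invariant sections over $q_M^{-1}(V)$ onto the smooth maps $\sigma\colon V\to E$ with $\pi\circ\sigma=\tau$ and $\sigma(V)\subset K$.*

*Proof.* If $s$ is a smooth invariant section, then $\sigma=s\circ\tau$ has these properties and determines $s$ by (3.2). Conversely, let $\sigma$ be given. If $g\cdot\tau(y)=g'\cdot\tau(y')$, then $y=y'$ and $g^{-1}g'\in G_{\tau(y)}$, so $g\cdot\sigma(y)=g'\cdot\sigma(y')$. Thus (3.2) defines an invariant section with $s\circ\tau=\sigma$. It is smooth by Lemma 3.1 and (A). ∎

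The action on a bundle is ***transverse*** if the bundle coincides with its own kinematic bundle. The action on $K$ always has this property. The next theorem therefore shows that the hypotheses on $\widetilde K$ and $\tilde\pi$ in Theorem 3.2 follow from the others.

**Theorem 4.2** (Regularity Theorem [1], [3, Theorem 7.1]). *Let $G$ act transversally on a bundle $\pi\colon K\to M$ and regularly on $M$.*

**[i]** *The action on $K$ is regular, and $\tilde\pi\colon\widetilde K\to\widetilde M$ is a bundle.*

**[ii]** *If $\widetilde M$ is Hausdorff, so is $\widetilde K$.*

**[iii]** *The map $(\pi,q_K)$ is an equivariant diffeomorphism from $K$ onto the pullback $q_M^*\widetilde K=\{(x,\tilde p)\mid q_M(x)=\tilde\pi(\tilde p)\}$.*

**[iv]** *For each open set $\widetilde U\subset\widetilde M$, equation (3.1) defines a bijection between the smooth invariant sections over $q_M^{-1}(\widetilde U)$ and the smooth sections of $\widetilde K$ over $\widetilde U$.*

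*Proof.* Let $\tau\colon V\to M$ be a cross-section and put $U=q_M^{-1}(V)$. Since $\tau$ has a smooth left inverse, it is an embedding. By (A), $K_\tau=\pi^{-1}(\tau(V))$ is an embedded submanifold of $K$, and $q_M\circ\pi\colon K_\tau\to V$ is a surjective submersion.

As in step [i] of Theorem 3.2, each orbit in $\pi^{-1}(U)$ meets $K_\tau$ exactly once. We thus have a bijection $\varphi_\tau\colon\tilde\pi^{-1}(V)\to K_\tau$ inverse to $q_K|_{K_\tau}$. Put
$$
r_\tau=\varphi_\tau\circ q_K\colon\pi^{-1}(U)\to K_\tau .
$$
By Lemma 3.1, $F_\tau$ has a local section near each point of $U$. Its first component is a smooth $G$-valued map $\gamma$ with $x=\gamma(x)\cdot\tau(q_M(x))$. Locally, therefore,
$$
r_\tau(p)=\gamma(\pi(p))^{-1}\cdot p ,
$$
and $r_\tau$ is smooth. It is the identity on $K_\tau$, so it is a submersion at the points of $K_\tau$. Being $G$ invariant, it is a submersion everywhere.

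**[i]** The sets $\tilde\pi^{-1}(V)$ are open in the quotient topology and cover $\widetilde K$. Each $\varphi_\tau$ is a homeomorphism, because $r_\tau$ and $q_K|_{K_\tau}$ are continuous. The transition map $\varphi_{\tau'}\circ\varphi_\tau^{-1}$ is a restriction of $r_{\tau'}$, so it is smooth. Hence there is a smooth structure on $\widetilde K$ for which every $\varphi_\tau$ is a diffeomorphism. The maps $q_K$ and $\tilde\pi$ are then represented by the surjective submersions $r_\tau$ and $q_M\circ\pi|_{K_\tau}$. As an open image of $K$, the space $\widetilde K$ is second countable.

**[ii]** Points with different images in $\widetilde M$ are separated by preimages of open sets. Points with the same image lie in a common open set $\tilde\pi^{-1}(V)$, which is homeomorphic to the Hausdorff space $K_\tau$.

**[iii]** The map is smooth and equivariant, and it is bijective by step [i] of Theorem 3.2. Its inverse is given locally by the smooth map $(x,\tilde p)\mapsto\gamma(x)\cdot\varphi_\tau(\tilde p)$.

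**[iv]** Apply Theorem 3.2 with $E=K$. ∎

Over $V$ the bundle $\tilde\pi$ is the pullback of $\pi$ by $\tau$, and by [iii] the bundle $q_K$ is the pullback of $q_M$ by $\tilde\pi$. Theorem 4.2 therefore remains true if all bundles are required to be locally trivial.

## 5. Examples

**Example 5.1. Rotationally Invariant Fluid Flows.** Let $G=\mathbf{SO}(3)$ act on $M=\mathbf R\times(\mathbf R^3-\{0\})$ and on the velocity and pressure $(\mathbf u,p)$ by
$$
R\cdot(t,\mathbf x,\mathbf u,p)=(t,R\mathbf x,R\mathbf u,p).
$$
Along the cross-section $\tau(t,r)=(t,r\mathbf e_3)$, $r>0$, the isotropy group consists of the rotations about $\mathbf e_3$. The maps $\sigma$ of Corollary 4.1 are therefore given by $\mathbf u=a(t,r)\,\mathbf e_3$ and $p=B(t,r)$, with $a$ and $B$ smooth. Formula (3.2) yields
$$
\mathbf u=\frac{a(t,r)}{r}\,\mathbf x,\qquad p=B(t,r),\qquad r=\|\mathbf x\| ,
$$
which is the ansatz of [3, Example 6.1].

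**Example 5.2. A Singular Kinematic Bundle.** Let $\chi$ be a smooth function on $\mathbf R$, and let $G=\mathbf R^2$ act on $E=\mathbf R^2\times\mathbf R\to\mathbf R^2$ by
$$
(a,b)\cdot(x,y,u)=\bigl(x+ay+b,\ y,\ e^{ay+b+a\chi(y)}\,u\bigr).
$$
The action on the base, taken from [2], is regular with $q_M(x,y)=y$. Its isotropy groups $\{(a,-ay)\mid a\in\mathbf R\}$ are non-compact, and those of distinct orbits are not conjugate. Here $K=\{\chi(y)u=0\}$. With $\tau(y)=(0,y)$, Corollary 4.1 shows that the smooth invariant sections are
$$
u=e^{x}v(y),\qquad v \text{ smooth},\quad \chi v=0 .
$$
If $\chi=0$, this is an instance of Theorem 3.2 for an action which is neither free nor proper. If $\chi$ vanishes exactly on $[0,1]$, then $K$ is not a subbundle and Theorem 3.2 does not apply, but the description remains valid.

## 6. Appendix

**A. Smooth Structures on the Quotients.** The convention that quotient maps are submersions is necessary for Theorem 3.2 to be true. Let $G$ be trivial and let $E=\mathbf R\times\mathbf R\to\mathbf R$ have coordinates $(x,u)$. Give $\widetilde M$ the chart $x$, and give $\widetilde K$ the chart $(x,v)$ with $v=u^3$. Every map in the reduction diagram is smooth, and $\tilde\pi$ is a trivial bundle. Yet the smooth section $v=x$ corresponds to $u=x^{1/3}$, which is not smooth.

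**B. Arbitrary Groups.** Theorem 3.2 holds for any abstract group acting by diffeomorphisms on $E$ and $M$ with $\pi$ equivariant. In particular, the second countability of $G$ is no restriction. Steps [i] and [ii] of the proof are unchanged.

For step [iii], let $\tilde s$ be smooth. It is an embedding, so $W=q_K^{-1}(\tilde s(\widetilde U))$ is an embedded submanifold of $K$. Moreover $q_M\circ\pi=\tilde\pi\circ q_K\colon W\to\widetilde U$ is a submersion whose fibers are orbits. We now argue as in Lemma 3.1, with $W$ in place of $G\times V$.

The map $\pi$ sends each of these fibers onto a fiber of $q_M$. It does so with constant rank, by equivariance, and hence submersively, by (B). The image of $d(\pi|_W)$ thus contains $\ker dq_M$ and is mapped by $dq_M$ onto the tangent space of $\widetilde M$. So $\pi|_W\colon W\to U$ is a surjective submersion. Since $s\circ\pi|_W$ is the inclusion of $W$ in $E$, the section $s$ is smooth by (A).
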